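\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ead}{\mathfrak E^{\mathrm{adm}}}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\SL}{SL}

\title[A short proof of Yu's modularity criterion]{A short proof of Yu's modularity criterion for multiple Eisenstein series}
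\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Yu proved that a linear combination of admissible multiple Eisenstein series of fixed weight is modular if its Fourier coefficients are real. We give a short, self-contained proof of this criterion and of the transformation formula behind it. The formula is the limit of a finite telescoping sum. The estimate needed to take the limit comes from reflecting each row of the lattice in its shortest point.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The aim of this paper is to simplify the proof of Yu's theorem \cite{Yu}, which recognizes modular forms among the linear combinations of multiple Eisenstein series by their Fourier coefficients.

Order the complex numbers by letting $z\prec z'$ mean $0\prec z'-z$, where
\begin{equation}\label{eq:order}
 0\prec z\iff \Ima z>0\ \text{ or }\ z\in\RR_{>0}.
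\end{equation}
A tuple of integers $\Bbbk=(k_1,\dots,k_r)$ with $k_1,\dots,k_{r-1}\ge2$ and $k_r\ge3$ is an \emph{admissible index} of weight $k=k_1+\cdots+k_r$. Its multiple Eisenstein series is the function on the upper half-plane $\HH$ given by
\begin{equation}\label{eq:mes}
 G_\Bbbk(\tau)=\sum_{\substack{0\prec\lambda_1\prec\cdots\prec\lambda_r\\ \lambda_1,\dots,\lambda_r\in\ZZ\tau+\ZZ}}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\end{equation}
These series originate in work of Gangl, Kaneko and Zagier \cite{GKZ} on the case $r=2$. For general $r$, their expansions in $q=e^{2\pi i\tau}$ were determined by Bachmann \cite{Ba12}, see also \cite{BT}. Let $\Ead_k$ be the complex span of the series \eqref{eq:mes} of weight $k$, and let $M_k$ denote the space of modular forms of weight $k$ for $\SL_2(\ZZ)$. We view both as subspaces of $\CC[[q]]$. Yu's criterion is the following.

\begin{theorem}[{\cite[Theorem~1.1]{Yu}}]\label{thm:complex}
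For every $k\ge1$,
\[
 \Ead_k\cap\RR[[q]]=M_k\cap\RR[[q]]\qquad\text{and}\qquad\Ead_k\cap\QQ[[q]]=M_k\cap\QQ[[q]].
\]
Thus an element of $\Ead_k$ with real Fourier coefficients is modular, and it is zero if $k$ is odd.
\end{theorem}

By a \emph{real combination of weight $k$} we mean an $\RR$-linear combination of the series \eqref{eq:mes} of weight $k$. For these the criterion has a converse.

\begin{theorem}[{\cite[Theorem~1.3]{Yu}}]\label{thm:main}
Let $F=\sum_{n\ge0}a_nq^n$ be a real combination of weight $k$.
\begin{enumerate}
\item For even $k$, we have $F\in M_k$ exactly when all $a_n$ are real.
\item For odd $k$, we have $F=0$ whenever all $a_n$ lie in $i\RR$.
\end{enumerate}
\end{theorem}

Both theorems rest on a transformation formula. For $\gamma\in\SL_2(\ZZ)$ with bottom row $(c,d)$ put
\[
 (F|_k\gamma)(\tau)=(c\tau+d)^{-k}F(\gamma\tau),\qquad F^\flat(\tau)=(-1)^k\,\overline{F(-\bar\tau)}.
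\]
We write $\gamma_{c,d}$ for an arbitrary element of $\SL_2(\ZZ)$ with bottom row $(c,d)$.

\begin{theorem}[{\cite[Theorem~1.5]{Yu}}]\label{thm:transformation}
For a real combination $F$ of weight $k$ and coprime integers $c\ge1$ and $d$,
\begin{equation}\label{eq:transformation}
 F|_k\gamma_{c,d}-(-1)^kF=\sum_{\substack{c'\ge1,\ \gcd(c',d')=1\\ d'/c'\le d/c}}(F-F^\flat)|_k\gamma_{c',d'}.
\end{equation}
The choice of the matrices is immaterial, and the sum is absolutely convergent for each $\tau\in\HH$.
\end{theorem}

Bachmann \cite{Ba26} has applied Theorem~\ref{thm:main} to an analogue of Zagier's 2-3-2 formula, and Kina \cite{Ki} has studied spaces of functions which satisfy \eqref{eq:transformation}. Both take Yu's results as input, and we know of no proof other than the original one.

The geometric picture in our proof is not new. That the slash action changes the order of the lattice was observed in \cite{Ba12}, see also \cite[Lemma~3.1]{BKa}. Yu's idea is to rotate the half-plane of positive points, so that the terms of \eqref{eq:transformation} appear as the jumps of the lattice sum. The difficulty is to show that the total change is the sum of the jumps when some $k_j$ equal $2$. For this, \cite{Yu} builds a Banach algebra of jump functions on $\QQ$ and splits the index into blocks of $2$'s. Each block is reduced to power sums by Newton's identities, and these are written as regularized differences of translated lattice sums.

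We replace all of these steps by one estimate. After the lattice sum is cut off, it has finitely many jumps, and the analogue of \eqref{eq:transformation} is a telescoping sum. A reflection shows that the jump in the direction of a primitive lattice point $\omega$ is $O(|\omega|^{-2-\eps})$, uniformly in the cutoff (Proposition~\ref{prop:jump}). Dominated convergence then gives \eqref{eq:transformation}.

\begin{example}
Let $\Bbbk=(2,3)$. When the boundary of the half-plane passes through $\omega$, the order is reversed on each row $\mu+\ZZ\omega$. For $\Ima(\mu/\omega)>0$ and $m\ge1$, the pair $(\mu-m\omega,\mu)$ leaves the sum and the reflected pair $(\mu+m\omega,\mu)$ enters it. For fixed $\mu$, both terms have size about $|m\omega|^{-2}$, which is not summable over $\omega$. But their difference
\[
 \frac1{\mu^3}\Big(\frac1{(\mu-m\omega)^2}-\frac1{(\mu+m\omega)^2}\Big)=\frac{4m\omega}{\mu^2(\mu^2-m^2\omega^2)^2}
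\]
has size about $|m\omega|^{-3}$. No other cancellation is needed for longer indices.
\end{example}

A second simplification concerns Theorem~\ref{thm:complex}. Its proof in \cite{Yu} uses the explicit Fourier expansion of $G_\Bbbk$ and the theorem of Bachmann and Kanno \cite{BKa} that multiple Eisenstein series are graded by weight. We deduce it from \eqref{eq:transformation} in a few lines, using neither. The converse theorem for $L$-functions in \cite[Theorem~1.8]{Yu} is independent of the three theorems above and is not treated here.

The paper is arranged as follows. Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:orders} introduces the rotated lattice sums and a majorant for them. In Section~\ref{sec:transformation} we estimate the jumps and prove the three theorems.

\section{Preliminaries}\label{sec:prelim}

In this section we list the facts on modular forms that we use, see \cite[Chapter~VII]{Se}. They are the only results quoted without proof. Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. A holomorphic function $F$ on $\HH$ of period $1$ which is bounded for $\Ima\tau\ge1$ lies in $M_k$ if and only if $F|_kS=F$. The space $M_k$ is spanned by the monomials $G_4^aG_6^b$ with $4a+6b=k$, and $G_4$ and $G_6$ have real Fourier coefficients.

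The series \eqref{eq:mes} converges absolutely, as Lemma~\ref{lem:majorant} will show. On a region $|\Rea\tau|\le R$, $\Ima\tau\ge1/R$ we have $|m\tau+n|\gg_R|mi+n|$, so there the series is dominated termwise by a multiple of the series at $\tau=i$. Moreover it depends only on the lattice $\ZZ\tau+\ZZ$. Hence every $F\in\Ead_k$ is holomorphic, has period $1$ and is bounded for $\Ima\tau\ge1$. If $F=\sum_{n\ge0}a_nq^n$, then
\begin{equation}\label{eq:flat-fourier}
 F^\flat=\sum_{n\ge0}(-1)^k\,\overline{a_n}\,q^n.
\end{equation}

\section{Rotating the order of summation}\label{sec:orders}

In this section we attach two orders to each lattice direction. Fix $\tau\in\HH$ and an admissible index $\Bbbk=(k_1,\dots,k_r)$ of weight $k$, and put
\[
 L=\ZZ\tau+\ZZ,\qquad \eps=\frac1{4r}.
\]
From now on, implied constants depend only on $\tau$ and $\Bbbk$. We often use that $|\lambda|\gg1$ for $\lambda\in L\setminus\{0\}$.

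Let $\prec^\flat$ be the order obtained from \eqref{eq:order} by replacing $\RR_{>0}$ with $\RR_{<0}$. Let $\omega=c\tau+d$ be a \emph{primitive} point of $L$, that is, $\gcd(c,d)=1$. Define
\[
 \lambda\prec_\omega\lambda'\iff\lambda/\omega\prec\lambda'/\omega,\qquad
 \lambda\prec_\omega^\flat\lambda'\iff\lambda/\omega\prec^\flat\lambda'/\omega.
\]
We use the orthonormal coordinates $u(\lambda)=|\omega|\Rea(\lambda/\omega)$ and $v(\lambda)=|\omega|\Ima(\lambda/\omega)$, and call $v(\lambda)$ the \emph{height} of $\lambda$. Since $\omega$ is primitive, the lattice points of the same height as $\lambda$ form the \emph{row} $\lambda+\ZZ\omega$. Both orders arrange the rows by height, and they run through each row in opposite directions.

A \emph{chain} for one of these orders is a tuple $\bl=(\lambda_1,\dots,\lambda_r)\in L^r$ such that $\lambda_0=0,\lambda_1,\dots,\lambda_r$ is strictly increasing. Let $H(\omega)$ and $H^\flat(\omega)$ be the sums of $\lambda_1^{-k_1}\cdots\lambda_r^{-k_r}$ over the chains for $\prec_\omega$ and $\prec_\omega^\flat$, respectively. To bound them, put
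\[
 w(\lambda)=|\lambda|^{-2}\big(1+|v(\lambda)|\big)^{-3\eps}\qquad(\lambda\in L\setminus\{0\}).
\]

\begin{lemma}\label{lem:majorant}
The following bounds hold uniformly in $\omega$.
\begin{enumerate}
\item $\displaystyle\sum_{\lambda\in L\setminus\{0\}}|\lambda|^\eps w(\lambda)\ll1$.
\item For every chain $\bl$ for either order, $\displaystyle\prod_{j=1}^r|\lambda_j|^{-k_j}\ll\prod_{j=1}^rw(\lambda_j)\prod_{j:\,k_j\ge3}|\lambda_j|^{-\eps}$.
\end{enumerate}
In particular, $H(\omega)$ and $H^\flat(\omega)$ converge absolutely.
\end{lemma}

\begin{proof}
(i) Write $u=u(\lambda)$ and $v=v(\lambda)$. Since $|\lambda|^{2-\eps}\gg(1+|u|)^{1+\eps}(1+|v|)^{1-2\eps}$, we have
\[
 |\lambda|^\eps w(\lambda)\ll(1+|u|)^{-1-\eps}(1+|v|)^{-1-\eps}.
\]
Every unit square contains $O(1)$ points of $L$, so the sum is $\ll\big(\sum_{n\in\ZZ}(1+|n|)^{-1-\eps}\big)^2$.

(ii) In a chain we have $0\le v(\lambda_j)\le v(\lambda_r)\le|\lambda_r|$, hence $\prod_j(1+v(\lambda_j))^{3\eps}\ll|\lambda_r|^{3/4}$. Therefore
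\[
 \prod_j|\lambda_j|^{-k_j}\ll|\lambda_r|^{3/4}\prod_jw(\lambda_j)|\lambda_j|^{2-k_j}.
\]
This gives the claim, because $k_r\ge3$ and $3/4+\eps\le1$.
\end{proof}

The next lemma is \cite[Lemma~3.3]{Yu} in our notation.

\begin{lemma}\label{lem:change}
For every primitive point $\omega=c\tau+d$,
\[
 H(\omega)=(G_\Bbbk|_k\gamma_{c,d})(\tau),\qquad H^\flat(\omega)=(G_\Bbbk^\flat|_k\gamma_{c,d})(\tau).
\]
In particular, $H(-1)=(-1)^kG_\Bbbk(\tau)$.
\end{lemma}

\begin{proof}
For any $\tau'\in\HH$, the map $z\mapsto-\bar z$ takes $\ZZ(-\overline{\tau'})+\ZZ$ to $\ZZ\tau'+\ZZ$ and $\prec$ to $\prec^\flat$. So $G_\Bbbk^\flat$ is given by \eqref{eq:mes} with $\prec^\flat$ in place of $\prec$. For $\tau'=\gamma_{c,d}\tau$ we have $\ZZ\tau'+\ZZ=\omega^{-1}L$. Writing the points of this lattice as $\lambda_j/\omega$ gives $G_\Bbbk(\tau')=\omega^kH(\omega)$ and $G_\Bbbk^\flat(\tau')=\omega^kH^\flat(\omega)$.
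\end{proof}

\section{The transformation formula}\label{sec:transformation}

In this section we prove the three theorems, starting from finite sums. For $N\ge1$ put
\[
 \phi_N(z)=\max\Big(0,\,1-\frac{|z|}N\Big),\qquad t_N(\bl)=\prod_{j=1}^r\frac{\phi_N(\lambda_j)}{\lambda_j^{k_j}}.
\]
Let $H_N(\omega)$ and $H_N^\flat(\omega)$ be the sums of $t_N(\bl)$ over the chains for $\prec_\omega$ and $\prec_\omega^\flat$. They have finitely many nonzero terms. By Lemma~\ref{lem:majorant} and dominated convergence, they tend to $H(\omega)$ and $H^\flat(\omega)$ as $N\to\infty$.

The even function $f(z)=\phi_N(z)z^{-2}$ satisfies, for every $N$,
\begin{equation}\label{eq:lipschitz}
 |f(z)-f(z')|\le\frac{3|z-z'|}{|z|^3}\qquad(0<|z|\le|z'|).
\end{equation}
Indeed, $|z^{-2}-(z')^{-2}|\le2|z-z'|/|z|^3$. Also $|\phi_N(z)-\phi_N(z')|\le|z-z'|/|z|$, since the left side is at most $|z-z'|/N$ and vanishes if $|z|\ge N$.

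\subsection{Reflecting the rows}

\begin{proposition}\label{prop:jump}
Uniformly in $N\ge1$ and in the primitive point $\omega$,
\[
 H_N(\omega)-H_N^\flat(\omega)\ll|\omega|^{-2-\eps}.
\]
\end{proposition}

\begin{proof}
In each row choose a point of least absolute value and call it the \emph{centre}. The centre of $\ZZ\omega$ is $0$. If $\lambda=\mu+m\omega$ lies in the row with centre $\mu$, put $\lambda^*=\mu-m\omega=2\mu-\lambda$. Since $|\mu|\le|\lambda|$ and $|\mu|\le|\lambda^*|$,
\begin{equation}\label{eq:size}
 |\lambda|\ge\tfrac12|m\omega|,\qquad \tfrac13|\lambda|\le|\lambda^*|\le3|\lambda|.
\end{equation}
The involution $\lambda\mapsto\lambda^*$ fixes $0$, preserves heights and reverses every row. Applied to each entry, it therefore maps the chains for $\prec_\omega$ bijectively to those for $\prec_\omega^\flat$. Hence
\begin{equation}\label{eq:paired}
 H_N(\omega)-H_N^\flat(\omega)=\sum_{\bl\text{ chain for }\prec_\omega}\big(t_N(\bl)-t_N(\bl^*)\big).
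\end{equation}
The chains with $0<v(\lambda_1)<\cdots<v(\lambda_r)$ are permuted by the involution, so together they contribute $0$.

In any other chain, two consecutive points among $\lambda_0=0,\lambda_1,\dots,\lambda_r$ share a row, and at most one of them is its centre. So we can choose $1\le p\le r$ and $0\le p'\le r$ with $|p-p'|=1$ such that $\lambda_p$ lies in the row of $\lambda_{p'}$ and is not a centre. By \eqref{eq:size}, $|\lambda_p|\ge|\omega|/2$. We claim that
\begin{equation}\label{eq:claim}
 t_N(\bl)-t_N(\bl^*)\ll|\omega|^{-\eps}\,|\lambda_p|^{-2}\prod_{j\ne p}|\lambda_j|^\eps w(\lambda_j),
\end{equation}
where $j$ runs from $1$ to $r$. By \eqref{eq:size} and Lemma~\ref{lem:majorant}~(ii),
\begin{equation}\label{eq:trivial}
 |t_N(\bl)|+|t_N(\bl^*)|\ll\prod_j|\lambda_j|^{-k_j}\ll|\lambda_p|^{-2}\prod_{j\ne p}w(\lambda_j)\prod_{j:\,k_j\ge3}|\lambda_j|^{-\eps}.
\end{equation}
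If $k_p\ge3$, this gives \eqref{eq:claim}, because $|\lambda_p|^{-\eps}\ll|\omega|^{-\eps}$. It also gives \eqref{eq:claim} if some $\lambda_j$ with $j\ne p$ is not a centre, because then $1\ll|\omega|^{-\eps}|\lambda_j|^\eps$.

In the remaining case $k_p=2$, and the involution moves only $\lambda_p$. In particular $\lambda_{p'}$ is the centre of the row of $\lambda_p$, so $\lambda_p$ and $-\lambda_p^*$ differ by $2\lambda_{p'}$. Since $f$ is even, \eqref{eq:lipschitz} and \eqref{eq:size} give
\[
 |t_N(\bl)-t_N(\bl^*)|\le|f(\lambda_p)-f(-\lambda_p^*)|\prod_{j\ne p}|\lambda_j|^{-k_j}\ll\frac{|\lambda_{p'}|}{|\lambda_p|}\prod_j|\lambda_j|^{-k_j}.
\]
This vanishes if $p'=0$. Otherwise we use $|\lambda_{p'}|\le|\lambda_p|$ to get
\[
 \frac{|\lambda_{p'}|}{|\lambda_p|}\le\Big(\frac{|\lambda_{p'}|}{|\lambda_p|}\Big)^\eps\ll|\omega|^{-\eps}|\lambda_{p'}|^\eps.
\]
With the second bound in \eqref{eq:trivial}, this proves \eqref{eq:claim}.

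Finally we sum \eqref{eq:claim}. There are at most $2r$ pairs $(p,p')$. Fix one of them and the points $\lambda_j$ with $j\ne p$. Then the row of $\lambda_p$ is determined, and by \eqref{eq:size} the sum of $|\lambda_p|^{-2}$ over its non-central points is at most $\sum_{m\ne0}4|m\omega|^{-2}\ll|\omega|^{-2}$. Letting the other points run freely, we see that \eqref{eq:paired} is
\[
 \ll|\omega|^{-2-\eps}\Big(\sum_{\lambda\in L\setminus\{0\}}|\lambda|^\eps w(\lambda)\Big)^{r-1}\ll|\omega|^{-2-\eps}
\]
by Lemma~\ref{lem:majorant}~(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transformation}}

\begin{proof}
Both sides of \eqref{eq:transformation} are $\RR$-linear in $F$, so we may take $F=G_\Bbbk$. Let $\omega=c\tau+d$ and $N>\max(1,|\omega|)$. List the primitive points of absolute value less than $2N$ with argument in $[\arg\omega,\pi]$ by increasing argument:
\[
 \omega=\omega_0,\ \omega_1,\ \dots,\ \omega_s=-1.
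\]
Put $\theta_l=\arg\omega_l$. The positive elements for $\prec_{\omega_l}^\flat$ are those with an argument in $(\theta_l,\theta_l+\pi]$, and the positive elements for $\prec_{\omega_{l+1}}$ are those with an argument in $[\theta_{l+1},\theta_{l+1}+\pi)$. These two sets differ only by the open sector between $\omega_l$ and $\omega_{l+1}$ and by its negative. By the choice of the list, neither sector contains a lattice point of absolute value less than $2N$. If $t_N(\bl)\ne0$, then $|\lambda_j-\lambda_{j-1}|<2N$ for all $j$. Such a tuple is therefore a chain for both orders or for neither. Hence $H_N^\flat(\omega_l)=H_N(\omega_{l+1})$, and
\[
 H_N(\omega)-H_N(-1)=\sum_{l=0}^{s-1}\big(H_N(\omega_l)-H_N^\flat(\omega_l)\big).
\]
Let $N\to\infty$. Since $\sum_{\lambda\in L\setminus\{0\}}|\lambda|^{-2-\eps}<\infty$, Proposition~\ref{prop:jump} and dominated convergence give
\[
 H(\omega)-H(-1)=\sum_{\substack{\omega'\text{ primitive}\\ \arg\omega\le\arg\omega'<\pi}}\big(H(\omega')-H^\flat(\omega')\big),
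\]
and the series converges absolutely. For $\omega'=c'\tau+d'$, the condition on the argument says that $c'\ge1$ and $d'/c'\le d/c$. Lemma~\ref{lem:change} turns this identity into \eqref{eq:transformation}, for any choice of the matrices.
\end{proof}

Put $\gamma_n=\gamma_{1,-n}$. For every real combination $F$ of weight $k$ we obtain, pointwise on $\HH$,
\begin{equation}\label{eq:limits}
 (F-F^\flat)|_k\gamma_n\to0,\qquad F|_k\gamma_n-(-1)^kF\to0\qquad(n\to+\infty).
\end{equation}
Indeed, the first expression is a term, and the second a tail, of the absolutely convergent series \eqref{eq:transformation} for $(c,d)=(1,0)$. The second limit is due to Bachmann and Kanno \cite[Corollary~3.4]{BKa}, who use it to separate weights. Its derivation from \eqref{eq:transformation} is also noted in \cite[Lemma~2.3]{Ki}.

\subsection{Proof of Theorem~\ref{thm:main}}

This deduction is essentially the one in \cite{Yu}.

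\begin{proof}
By \eqref{eq:flat-fourier}, the condition on the coefficients $a_n$ means $F^\flat=F$ in both parts. If it holds, then \eqref{eq:transformation} gives $F|_kS=(-1)^kF$. For even $k$ this shows $F\in M_k$. For odd $k$ it shows $F=F|_kS^2=F|_k(-I)=-F$, so $F=0$.

Conversely, let $k$ be even and $F\in M_k$. As $M_k$ is spanned by forms with real Fourier coefficients, $F^\flat$ lies in $M_k$ as well. Thus $F-F^\flat=(F-F^\flat)|_k\gamma_n$ for all $n$, and \eqref{eq:limits} gives $F^\flat=F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

\begin{proof}
Let $F\in\Ead_k$ have real Fourier coefficients, and write $i^kF=A+iB$ with real combinations $A$ and $B$ of weight $k$. By \eqref{eq:flat-fourier} we have $(i^kF)^\flat=i^kF$. This means $A^\flat-iB^\flat=A+iB$, or equivalently
\[
 2iB=i(B-B^\flat)-(A-A^\flat).
\]
Apply $|_k\gamma_n$ and let $n\to+\infty$. By \eqref{eq:limits}, the left side tends to $2i(-1)^kB$ and the right side to $0$. Hence $B=0$, and $i^kF=A$ is a real combination with $A^\flat=A$. Theorem~\ref{thm:main} now gives $F\in M_k$, with $F=0$ if $k$ is odd.

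It remains to see that $M_k\subset\Ead_k$. Multiply out the absolutely convergent series in a monomial $G_4^aG_6^b$ of weight $k$, sort the lattice points by $\prec$, and merge equal ones. This writes the monomial as a finite sum of series $G_\Bbbk$ of weight $k$ with all entries at least $4$. The first equality of the theorem follows, and intersecting it with $\QQ[[q]]$ gives the second.
\end{proof}

\end{document}
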